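# A linear posterior median forces a Gaussian prior: a short elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y=X+Z$, where $Z$ is standard normal and independent of $X$. The conditional median of $X$ given $Y$ is linear in $Y$ only when $X$ is Gaussian. The known proofs for arbitrary priors rest either on Fourier analysis of tempered distributions or on Deny's theorem on convolution equations. We give a short, self-contained proof that uses only calculus and basic integration theory. We show that every nonzero solution dominates a positive multiple of the Gaussian solution. Subtracting the largest such multiple must therefore leave zero.

## 1. The theorem

Let $X$ be a real random variable with an arbitrary law $P$. No density or moment is assumed. Let $Y=X+Z$ with $Z\sim N(0,1)$ independent of $X$. The posterior law of $X$ given $Y=y$ is

$$
P_y(dx)=\frac{e^{xy-x^2/2}\,P(dx)}{L(y)},\qquad L(y)=\int e^{xy-x^2/2}\,P(dx)\in\bigl(0,e^{y^2/2}\bigr].
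$$

A number $m$ is a *median* of a law if $(-\infty,m)$ and $(m,\infty)$ each have probability at most $1/2$. We write $N(0,0)$ for the point mass at $0$.

**Theorem.** *For $a\in\mathbb R$, the following are equivalent.*

- (i) *$0\le a<1$ and $X\sim N\bigl(0,\frac a{1-a}\bigr)$.*
- (ii) *For every $y$, the number $ay$ is the unique median of $P_y$.*
- (iii) *For Lebesgue-almost every $y$, the number $ay$ is a median of $P_y$.*

The main theorem of Barnes, Dytso, Liu and Poor [1] states that (i) holds if and only if $ay$ is the smallest median of $P_y$ for every $y$. That condition follows from (ii) and implies (iii), so the statement above contains theirs.

## 2. Previous proofs and what is new

For $a>0$, a change of variables turns the hypothesis into a convolution equation $s*\mu=0$ for a positive measure $\mu$, where $s(w)=\operatorname{sgn}(w)e^{-w^2/2}$. The task is to show that $\mu$ is a multiple of Lebesgue measure. I know of three earlier approaches.

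**Tempered distributions.** Barnes, Dytso, Liu and Poor [1] *integrate* the equation and find that $g*\mu$ is constant, where $g$ is the Gaussian tail function. They deduce that $\mu$ is tempered. They then use the Dawson function to show that $\widehat\mu$ is supported at the origin, apply the structure theorem for distributions with point support, and rule out nonconstant polynomials. A separate argument with the FKG inequality restricts the range of $a$.

**Deny's theorem.** Earlier, Letac, Mattner and Piccioni [2] proved that a natural exponential family on $\mathbb R$ whose parameter is always a median is Gaussian. After rescaling, this gives the case $a>0$. Piccioni, Kołodziejek and Letac [3] extended the result to quantiles. This is the shortest previous route I know.

It first proves that $\mu$ has a density $f$. It then *differentiates* the equation to get $f=k*f$, with $k(w)=\frac12|w|e^{-w^2/2}$. Uniqueness is delegated to Deny's theorem [4]: for a probability density $H$ on $\mathbb R$, every nonnegative locally integrable solution of $f=H*f$ is a nonnegative combination of the solutions of the form $e^{\lambda t}$, $\lambda\in\mathbb R$. Proofs of that theorem use Choquet theory [4], the Krein–Milman theorem [5] or exchangeable sequences [6]. For this particular $k$, one could instead use recurrence of random walks and martingale convergence.

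**Hermite expansions.** Barnes and Dytso [7] recover uniqueness from a stability estimate based on Hermite functions, an adjoint operator and bounds on the Dawson function. Their argument assumes that $X$ has a bounded density.

**What is new.** The contribution here is the proof. The integrated identity of [1] and the differentiated identity of [2] settle the problem when they are used *together*. The link is the elementary inequality $k*k\ge\delta g$, for some $\delta>0$, which gives

$$
f=k*k*\mu\ \ge\ \delta\,g*\mu=\text{a positive constant}.
$$

This line and one subtraction replace both the Fourier analysis and Deny's theorem. Two preliminary steps also disappear. The integration that gives $f=k*f$ proves at the same time that the density exists, and the range of $a$ needs no correlation inequality.

The change of variables and the two identities are due to [1] and [2]; they are proved again below. Subtracting the largest multiple of a known positive solution is a classical device, familiar from Perron–Frobenius theory and from the deduction of Liouville's theorem from Harnack's inequality. Bounding an iterated kernel from below is in the spirit of Doeblin's condition for Markov chains. No result from any of these sources is assumed.

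## 3. The proof

With the convention $\operatorname{sgn}(0)=1$, put

$$
\gamma(w)=e^{-w^2/2},\qquad s(w)=\operatorname{sgn}(w)\gamma(w),\qquad g(w)=\int_{|w|}^\infty\gamma(r)\,dr,\qquad k(w)=\tfrac12|w|\gamma(w).
$$

Since $\gamma(|w|+r)\le\gamma(w)\gamma(r)$ for $r\ge0$, we have $0<g\le2\gamma$.

Write $(h*\mu)(t)=\int h(t-u)\,\mu(du)$. Call a positive Borel measure $\mu$ on $\mathbb R$ **balanced** if $\gamma*\mu$ is bounded on bounded intervals and $s*\mu=0$ Lebesgue-almost everywhere. A balanced measure is finite on bounded sets. Lebesgue measure is balanced, because $\int s=0$.

**Lemma.** *Every nonzero balanced measure $\mu$ has a density that is bounded below by a positive constant.*

*Proof.* **Step 1.** The function $g$ is continuous and $g'=-s$ away from $0$. For $p<q$, Fubini's theorem applies because $|s|=\gamma$, and gives

$$
(g*\mu)(p)-(g*\mu)(q)=\int_p^q(s*\mu)(t)\,dt=0.
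$$

So $g*\mu$ is a constant $C$. We have $C>0$, since $g>0$ and $\mu\ne0$.

**Step 2.** The function $\frac12(\operatorname{sgn}-s)=\frac12(1-\gamma)\operatorname{sgn}$ is an antiderivative of $k$. Hence, for $p<q$ and every $u$,

$$
\int_p^q k(t-u)\,dt=\mathbf 1_{(p,q]}(u)-\tfrac12s(q-u)+\tfrac12s(p-u).
$$

Put $f=k*\mu$ and integrate against $\mu(du)$. Whenever $s*\mu$ vanishes at $p$ and $q$, we obtain

$$
\int_p^q f(t)\,dt=\mu\bigl((p,q]\bigr).
$$

Such endpoints are dense, so $f$ is a density of $\mu$. By Tonelli's theorem,

$$
f=k*\mu=k*f=(k*k)*\mu.
$$

**Step 3.** Centring the convolution integral at $w/2$ gives

$$
(k*k)(w)=\int k\bigl(\tfrac w2+v\bigr)\,k\bigl(\tfrac w2-v\bigr)\,dv
=\tfrac14\,e^{-w^2/4}\int\bigl|\tfrac{w^2}4-v^2\bigr|\,e^{-v^2}\,dv .
$$

The last integral is a continuous, strictly positive function of $w$ that tends to infinity with $|w|$, so it has a positive minimum. Also $e^{-w^2/4}\ge\gamma(w)\ge g(w)/2$. Thus $k*k\ge\delta g$ for some $\delta>0$. Since $\mu$ is positive,

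$$
f=(k*k)*\mu\ \ge\ \delta\,g*\mu=\delta C>0.\qquad\blacksquare
$$

**Corollary.** *Every balanced measure is a constant multiple of Lebesgue measure.*

*Proof.* Let $\mu\neq0$ be balanced, let $f$ be its density, and let $c=\operatorname{ess\,inf}f<\infty$. The measure $(f(t)-c)\,dt$ is positive and balanced, and its density has essential infimum $0$. By the Lemma, it is the zero measure. $\blacksquare$

**Proof of the Theorem.** Under (i), completing the square gives $P_y=N(ay,a)$, so (ii) holds. Clearly (ii) implies (iii). Now assume (iii).

*Case $a>0$.* Let $Q$ be the law of $U=X/\sqrt a$, and put

$$
\mu(du)=e^{(1-a)u^2/2}\,Q(du).
$$

For $x=\sqrt a\,u$ and $y=t/\sqrt a$,

$$
xy-\frac{x^2}2=\frac{t^2}2-\frac{(t-u)^2}2+\frac{(1-a)u^2}2 .
$$

Hence $(\gamma*\mu)(t)=e^{-t^2/2}L(t/\sqrt a)$, which is bounded on bounded intervals. Moreover, the posterior law of $U$ given $Y=t/\sqrt a$ is proportional to $\gamma(t-u)\,\mu(du)$.

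By (iii), $ay/\sqrt a=t$ is a median of this law for almost every $t$. If such a $t$ is not one of the countably many atoms of $Q$, then $(-\infty,t]$ and $(t,\infty)$ have equal posterior mass. This says exactly that $(s*\mu)(t)=0$. So $\mu$ is balanced, and the Corollary gives

$$
Q(du)=c\,e^{-(1-a)u^2/2}\,du .
$$

As $Q$ is a probability measure, we must have $a<1$ and $U\sim N\bigl(0,\frac1{1-a}\bigr)$. This is (i).

*Case $a\le0$.* For almost every $y>0$, the law $P_y$ has a median $ay\le0$. So $P_y((0,\infty))\le P_y((-\infty,0])$, that is,

$$
\int_{x>0}e^{xy-x^2/2}\,P(dx)\le\int_{x\le0}e^{xy-x^2/2}\,P(dx)\le1 .
$$

Let $y\to\infty$ through such values. Monotone convergence forces $\Pr(X>0)=0$. The variable $-X$ also satisfies (iii), so $\Pr(X<0)=0$. Thus $X=0$ almost surely, the only median of $P_y$ is $0$, and $a=0$. This is (i). $\blacksquare$

## 4. Remarks

These remarks are not needed for the theorem.

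**Positivity.** The equation $s*\mu=0$ has infinitely many linearly independent *signed* solutions, built from the complex zeros of the error function [1]. Any proof must therefore use $\mu\ge0$. Here positivity gives $C>0$ in Step 1 and lets us integrate the inequality $k*k\ge\delta g$ in Step 3.

**Other quantiles.** The same argument removes Deny's theorem from the Gaussian quantile characterization in [3]. Fix $\alpha\in(0,1)$. For $\alpha$-quantiles, the kernel $s$ is replaced by $s_\alpha(w)=(\mathbf 1_{\{w\ge0\}}-\alpha)\gamma(w)$. Let $\lambda=-\Phi^{-1}(\alpha)$, where $\Phi$ is the standard normal distribution function. Then $\int s_\alpha(w)e^{-\lambda w}\,dw=0$, so $e^{\lambda t}\,dt$ solves $s_\alpha*\mu=0$. Replace $g$ and $k$ by

$$
g_\alpha(w)=\int_w^\infty s_\alpha(r)e^{\lambda(w-r)}\,dr=-\int_{-\infty}^w s_\alpha(r)e^{\lambda(w-r)}\,dr,\qquad k_\alpha(w)=w\,s_\alpha(w).
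$$

The two formulas for $g_\alpha$, used for $w\ge0$ and $w<0$ respectively, show that $0<g_\alpha\le\text{const}\cdot\gamma$. For a nonzero positive solution $\mu$ with $\gamma*\mu$ locally bounded, the three steps become:

1. Since $g_\alpha'=\lambda g_\alpha-s_\alpha$ away from $0$, we get $(g_\alpha*\mu)(t)=Ce^{\lambda t}$ with $C>0$.
2. Since $\mathbf 1_{[0,\infty)}-s_\alpha$ is an antiderivative of $k_\alpha$, the measure $\mu$ has density $f=k_\alpha*k_\alpha*\mu$.
3. Since $k_\alpha\ge2\min(\alpha,1-\alpha)\,k$, we get $f(t)\ge\varepsilon e^{\lambda t}$ for some $\varepsilon>0$.

Subtracting the largest possible multiple of $e^{\lambda t}\,dt$ gives $\mu=c\,e^{\lambda t}\,dt$.
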